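\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\GTE}{\mathrm{GTE}}

\title{Causal Inference in Designed Markets with Many Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a cutoff mechanism allocates $J$ items to $n$ buyers, the Global Treatment Effect of a buyer-side intervention can be estimated efficiently from a single market. The existing guarantee holds $J$ fixed, although a national school market has thousands of items. We determine how fast $J$ may grow. If expected demand and outcomes have smoothness $\beta>1$ in the cutoffs, the minimax error is of order $n^{-1/2}+(J/n)^{\beta/2}$ for every $J\le n$, and efficient estimation is possible if and only if $J=o(n^{1-1/\beta})$. Our estimator adjusts the cutoffs on fresh batches of buyers and extrapolates in the batch size. It allows discontinuous allocations, interacting cutoffs and estimated propensity scores. For the finite-market effect under deferred acceptance, inference is conservative when $J=o(\sqrt n/\log n)$, and the continuum approximation can fail once $J$ is of order $\sqrt n$.
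\end{abstract}

\section{Introduction}

A treatment that changes what buyers submit to an auction or a matching mechanism also changes the competition that other buyers face. A comparison of treated and control buyers therefore misses the Global Treatment Effect (GTE), which compares a market where all buyers are treated with one where none is. \citet{munro} shows that the GTE is identified from one market when the mechanism clears through a vector of cutoffs. His main result, Theorem 3 and Corollary 4 of that paper, is that a localized doubly-robust (LDR) estimator is asymptotically normal and semi-parametrically efficient.

That result fixes the number of items $J$ as the number of buyers $n$ grows. In his application to Chilean schools, $n=114{,}749$ and $J=1{,}426$, so $J\approx n^{0.62}$. The distinction matters. With $m=n/J$ buyers per item, each cutoff is estimated with an error of order $m^{-1/2}$. These errors largely average out across items, but their squares do not. Running the mechanism on a sample leaves a bias of order $J/n$, which exceeds the standard error once $J$ is much larger than $\sqrt n$.

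In this paper, we find the exact range of $J$ over which efficient estimation is possible. Let $\beta>1$ be the smoothness of expected demand and outcomes in the cutoffs. We construct an estimator with the same influence function as the LDR estimator and an additional error of order $(J/n)^{\beta/2}$. It is efficient whenever $J=o(n^{1-1/\beta})$. This range is $J=o(\sqrt n)$ for the two derivatives that \citet{munro} assumes, and $J=o(n^{2/3})$ for three derivatives. For fixed $J$, our conditions follow from his.

The difficulty is that an individual allocation is a step function of the cutoffs, and the cutoffs are linked because a buyer rejected from one item moves to another. The solution of the sample market-clearing equations therefore has no Taylor expansion in the data. We avoid solving these equations. Instead, we raise the cutoffs of over-demanded items in a sequence of rounds, and measure demand on a fresh batch of buyers in each round. The cutoffs then form a Markov chain whose transitions depend on the allocation rule only through expected demand, which is smooth. We show that the bias is close to a polynomial in the inverse batch size, uniformly in the number of items and rounds, and we remove that polynomial by extrapolation.

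The rate cannot be improved, even in a randomized experiment. The matching lower bound uses a specially constructed outcome function. We also show that the same bound holds, up to a logarithmic factor, when the outcome is the admission of low-income students.

Last, we consider the GTE in the realized finite market. For deferred acceptance, we extend the finite-market approximation of \citet{munro} from fixed $J$ to $J=o(\sqrt n/\log n)$. An example shows that this range is correct up to the logarithm.

\subsection{Related Work}

The continuum model is due to \citet{azevedo}. The causal model, the doubly-robust scores and the efficient influence function are those of \citet{munro}, who builds on \citet{dml} and \citet{kallus}. \citet{mkw} and \citet{ar} study local policy effects in markets. \citet{ss} and \citet{arnosti} study finite matching markets, but not the estimation of counterfactuals from partly observed reports.

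Rates of the form $n^{-1/2}+(J/n)^{\beta/2}$ are known for smooth functionals of a high-dimensional parameter \citep{kz,kl,ck}. Combining estimators from several sample sizes is a known way to remove bias \citep{dj,jh,kolt}, and so is extrapolation in stochastic approximation \citep{ddb}. In the work on smooth functionals, the statistician can evaluate the functional. Here the map from capacities to outcomes is unknown and is defined implicitly by discontinuous demand. For implicitly defined parameters, \citet{lin} show that the jackknife permits dimension up to about $n^{2/3}$, but they require estimating functions with three derivatives. The closest non-smooth problem is panel quantile regression \citep{ggv,ahw,cw}, where each unit has its own quantile and units interact only through a common slope.

Our lower bounds adapt two known constructions: bump functions on a large code \citep{nem,kz}, and priors with matching moments \citep{lns,cl}.

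\section{Continuum-Market Counterfactuals with Many Items}

\subsection{Policy Values and the Global Treatment Effect}

We use the model of \citet{munro} and allow every object in it to depend on $n$. Constants do not depend on $n$ or $J$, and $m=n/J$ throughout. A buyer has covariates $X$, a treatment $W\in\{0,1\}$ and potential reports $B(0),B(1)$. We observe $n$ i.i.d.\ copies of $(B,W,X)$, where $B=B(W)$. At cutoffs $p\in\mathbb R^J$, a buyer receives the allocation $d(B,X,p)\in\{0,1\}^J$ and the outcome $y(B,X,p)$. The functions $d$ and $y$ and the capacities $s^*\in[0,1]^J$ are known. Let $e(w|x)=\Pr(W=w\mid X=x)$, and fix constants $\beta>1$ and $C_0\ge2$.

\begin{assumption}\label{as:id}\textbf{Identification.}
The reports $B(w)$ do not depend on the treatment rule, $(B(0),B(1))$ is independent of $W$ given $X$, and $e(w|x)\ge1/C_0$.
\end{assumption}

A policy $\pi$ assigns treatment $w$ with probability $\pi(w|x)$. For $r\in\{d,y\}$, let $\mu^r_w(x,p)=\E[r(B(w),X,p)\mid X=x]$, and define
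\[
z_\pi(p)=\sum_w\E[\pi(w|X)\mu^d_w(X,p)]-s^*,\qquad y_\pi(p)=\sum_w\E[\pi(w|X)\mu^y_w(X,p)].
\]
The cutoffs $p^*_\pi$ are the unique solution of $z_\pi(p)=0$, and the policy value is $V^*(\pi)=y_\pi(p^*_\pi)$. If $\pi_w$ gives everyone treatment $w$, then $\tau^*_\GTE=V^*(\pi_1)-V^*(\pi_0)$. The externality-adjusted outcome is
\[
q_\pi=y-\nu^*_\pi(d-s^*),\qquad \nu^*_\pi=\nabla y_\pi(p^*_\pi)[\nabla z_\pi(p^*_\pi)]^{-1}.
\]
Gradients are row vectors. We drop the subscript $\pi$ when the policy is fixed.

\subsection{Regularity Conditions}

For a matrix, $\|\cdot\|$ is the larger of the maximum absolute row sum and the maximum absolute column sum, and $|\cdot|$ is the entrywise absolute value. For a polynomial $f$, let $[f]$ be the sum of the absolute values of its coefficients. A function $\phi$ on $U=[-1/C_0,1/C_0]^J$ is \emph{$\beta$-smooth with influences} $(a_l)_{l\le J}$ if there is a polynomial $\bar\phi$ of degree less than $\beta$ with
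\begin{equation}\label{eq:smooth}
[\partial_l\bar\phi]\le a_l\ \text{ for all }l,\qquad |\phi(u)-\bar\phi(u)|\le\sum_la_l|u_l|^\beta\ \text{ for }u\in U.
\end{equation}
This is a Taylor expansion at zero in which $a_l$ measures how much coordinate $l$ matters.

\begin{assumption}\label{as:reg}\textbf{Many-Item Regularity.}
The functions $d$ and $y$ are defined for $p\in p^*+U$. For $w\in\{0,1\}$:
\begin{enumerate}
\item[(i)] $|y|\le C_0$, $\|d\|_1\le C_0$, and $\E[d_j(B(w),X,p^*)]\le C_0/J$ for all $j$.
\item[(ii)] As functions of $u$, $\mu^y_w(x,p^*+u)$ and $\mu^{d_j}_w(x,p^*+u)$ are $\beta$-smooth with influences $(a_{0l}(x))_l$ and $(a_{jl}(x))_l$. For all $j$, $\E[\omega_j(X)]\le C_0$, where
\[
\omega_j(x)=J\Big(a_{0j}(x)+\sum_{l=1}^J\big(a_{jl}(x)+a_{lj}(x)\big)\Big).
\]
\item[(iii)] For $u\in U$, suppressing the arguments $(B(w),X)$,
\[
\E\big[(y(p^*+u)-y(p^*))^2+\|d(p^*+u)-d(p^*)\|_1\big]\le C_0\|u\|_1/J.
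\]
\end{enumerate}
\end{assumption}

The assumption says that each item concerns at most about a $1/J$ share of the market. It does not limit the number of items with which a given item competes. The natural scaling of the Jacobian is $A=J\nabla z_\pi(p^*)$.

\begin{example}\label{ex:da}\textbf{Deferred Acceptance.}
A report consists of a ranked list $\mathcal L(w)$ of schools and a score $S_l(w)\in[0,1]$ at each listed school. A student receives the highest-ranked listed school $j$ with $S_j>p_j$. The outcome is a match value $y=\sum_jy_j(X,\mathcal L)d_j$.
\end{example}

In this example, we say that $p\in[0,1]^J$ \emph{clears within $\eta$} if $Jz_j(p)\le\eta$ for all $j$, and $Jz_j(p)\ge-\eta$ whenever $p_j>0$. The following conditions are enough for Assumption \ref{as:reg}, as Proposition \ref{prop:verify} will show.

\begin{assumption}\label{as:da}\textbf{School Market Regularity.}
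In Example \ref{ex:da}:
\begin{enumerate}
\item[(i)] Lists have length at most $C_0$, $\Pr(j\in\mathcal L(w))\le C_0/J$, and $|y_j|\le C_0$.
\item[(ii)] Given $(X,\mathcal L(w))$, the listed scores have a joint density on the unit cube whose derivatives of order $0,\dots,\lceil\beta\rceil$ are bounded by $C_0$.
\item[(iii)] $p^*\in[1/C_0,1-1/C_0]^J$ and $\|A^{-1}\|\le C_0$. For every $\eta\ge0$, any $p$ that clears within $\eta$ has $\|p-p^*\|_\infty\le C_0\eta$.
\end{enumerate}
\end{assumption}

Part (iii) is the many-item form of an invertible Jacobian and well-separated cutoffs. By diagonal dominance, its last two requirements hold if all row and column sums of $J\nabla z_\pi(p)$ are at most $-1/C_0$ on $[0,1]^J$.

\section{Estimation in the Continuum Market}

\subsection{Policy Value Estimation}

Let $\hat\eta=(\hat e,\hat\mu^d_0,\hat\mu^d_1,\hat\mu^y_0,\hat\mu^y_1)$ estimate $\eta^*_\pi$, which collects $e$ and the functions $\mu^r_w(\cdot,p^*_\pi)$. With $\gamma_i=\pi(W_i|X_i)/\hat e(W_i|X_i)$, the doubly-robust scores are
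\[
\Gamma^r_{\pi i}(p;\hat\eta)=\sum_w\pi(w|X_i)\hat\mu^r_w(X_i)+\gamma_i\big(r(B_i,X_i,p)-\hat\mu^r_{W_i}(X_i)\big),\qquad r\in\{d,y\},
\]
and $\Gamma^q_{\pi i}=\Gamma^y_{\pi i}-\nu^*_\pi(\Gamma^d_{\pi i}-s^*)$. We abbreviate $\Gamma^r_{\pi i}(p;\hat\eta)$ to $\Gamma^r_i(p)$.

Split the sample into a fixed number $G\ge2$ of folds of size $n_0=n/G$. For each fold, the other folds are training data. They supply $\hat\eta$, a pilot cutoff $\tilde P$ and a $J\times J$ step matrix $M$. For deferred acceptance, $M$ is a small multiple of the identity.

It is convenient to let each buyer affect one item at a time. Write $\Gamma^d_i(p)=\Gamma^+_i(p)-\Gamma^-_i$, where $\Gamma^-_i=\gamma_i\hat\mu^d_{W_i}(X_i)$. Under Assumption \ref{as:nuis} below, both vectors are nonnegative and their entries add up to at most $\Lambda=3C_0^2$. Buyer $i$'s \emph{vote} $D_i(p)$ is a random vector with at most one nonzero entry. Entry $j$ equals $\Lambda$ with probability $\Gamma^+_{ij}(p)/\Lambda$ and $-\Lambda$ with probability $\Gamma^-_{ij}/\Lambda$. Given the data, the vote has mean $\Gamma^d_i(p)$.

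Fix a radius $c_0>0$ and an integer $T\ge\beta/2$, and let $K=\lceil\log^2m\rceil$. The estimator is computed on each fold in three steps.
\begin{enumerate}
\item[(i)] \emph{Batches.} For $t\in\{1,\dots,T\}$, order the fold at random and take consecutive batches $\mathcal B_K,\dots,\mathcal B_0$. Their sizes are independent Poisson variables with means $N_k=n_0/(2t(k+1)^2)$.
\item[(ii)] \emph{Cutoff adjustment.} Start at $P_K=\tilde P$. For $k=K,\dots,1$, let
\[
P_{k-1}=\operatorname{clip}\Big\{P_k+JM\Big(\frac1{N_k}\sum_{i\in\mathcal B_k}D_i(P_k)-s^*\Big)\Big\},
\]
where clip projects coordinate $j$ onto $[\tilde P_j-2c_0,\tilde P_j+2c_0]$. Record $H_t=N_0^{-1}\sum_{i\in\mathcal B_0}\Gamma^y_i(P_0)$. If the fold has too few buyers to fill the batches, record $H_t=0$.
\item[(iii)] \emph{Extrapolation.} Let $\bar H_t$ be the average of $H_t$ over $R_n$ independent repetitions of (i) and (ii) on the same fold. The estimate from fold $g$ is
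\[
\hat V_g(\pi)=\sum_{t=1}^T(-1)^{t-1}\binom Tt\bar H_t .
\]
\end{enumerate}
We set $\hat V_n(\pi)=G^{-1}\sum_g\hat V_g(\pi)$, $\hat\tau_g=\hat V_g(\pi_1)-\hat V_g(\pi_0)$ and $\hat\tau_\GTE=G^{-1}\sum_g\hat\tau_g$. Step (iii) extrapolates to $t=0$, which corresponds to batches of infinite size. The repetitions average out the votes and give every buyer the same weight. The estimator depends on $\beta$ only through the upper bound $2T$.

In the next two assumptions, expectations are over a new buyer, given the training data.

\begin{assumption}\label{as:pilot}\textbf{Pilot and Step Matrix.}
Let $Q=I+MA$. With probability tending to one, $\|\tilde P-p^*\|_\infty\le c_0$, $\|M\|\le C_0$ and $\|\sum_{k\ge0}|Q|^k\|\le C_0$.
\end{assumption}

\begin{assumption}\label{as:nuis}\textbf{Nuisance Estimation.}
\begin{enumerate}
\item[(i)] $\hat e(w|x)\ge1/C_0$, $|\hat\mu^y_w|\le C_0$, $\hat\mu^d_w\ge0$ and $\|\hat\mu^d_w\|_1\le C_0$. With probability tending to one, $\E[\hat\mu^{d_j}_w(X)]\le C_0/J$ for all $j$ and $w$.
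\item[(ii)] Let $\rho_e$ be the $L_2$ error of $\hat e$, and let $\rho_q$ be the larger $L_2$ error of the two scalar regressions $\hat\mu^y_w-\nu^*\hat\mu^d_w$. Let $\rho_\omega=\max_j\E[\omega_j(X)|\hat e(1|X)-e(1|X)|]$ and $\rho_b=\|b\|_\infty$, where
\[
b=J\sum_w\E\Big[\pi(w|X)\Big(\frac{e(w|X)}{\hat e(w|X)}-1\Big)\big(\mu^d_w(X,p^*)-\hat\mu^d_w(X)\big)\Big].
\]
All four errors are $o_p(1)$, and $\rho_e\rho_q+\rho_\omega\rho_b+\rho_b^{\min(\beta,2)}=o_p(n^{-1/2})$.
\end{enumerate}
\end{assumption}

The pilot only has to lie in a fixed neighborhood of $p^*$. In an experiment, where $e$ is known, Assumption \ref{as:nuis}(ii) reduces to $\rho_q=o_p(1)$. If $\beta\ge2$ and $\|\hat e-e\|_\infty=o_p(n^{-1/4})$, it reduces to consistency and the usual product condition $\rho_e\rho_q=o_p(n^{-1/2})$.

\begin{theorem}\label{thm:main}
There is a $\bar c>0$, depending only on $\beta$ and $C_0$, with the following property. Suppose that $c_0\le\bar c$, $R_n\to\infty$ and $J=o(n)$. Under Assumptions \ref{as:id}, \ref{as:reg}, \ref{as:pilot} and \ref{as:nuis},
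\[
\hat V_n(\pi)=\frac1n\sum_{i=1}^n\Gamma^q_{\pi i}(p^*_\pi;\eta^*_\pi)+O_p\big((J/n)^{\beta/2}\big)+o_p(n^{-1/2}).
\]
\end{theorem}

Let $\psi_i=\Gamma^q_{\pi_1i}(p^*_{\pi_1};\eta^*_{\pi_1})-\Gamma^q_{\pi_0i}(p^*_{\pi_0};\eta^*_{\pi_0})$ and $\sigma_n^2=\operatorname{Var}(\psi_i)$. This is the variance that \citet[Corollary 4]{munro} shows to be the semi-parametric efficiency bound for $\tau^*_\GTE$.

\begin{corollary}\label{cor:clt}
Suppose that the conditions of Theorem \ref{thm:main} hold for $\pi_0$ and $\pi_1$, that $\sigma_n$ is bounded away from zero, and that $J=o(n^{1-1/\beta})$. Then
\[
\sqrt n(\hat\tau_\GTE-\tau^*_\GTE)/\sigma_n\to_DN(0,1).
\]
If $\hat s^2$ is the sample variance of $\hat\tau_1,\dots,\hat\tau_G$, the interval
\begin{equation}\label{eq:ci}
\hat\tau_\GTE\pm t_{G-1,\,0.975}\;\hat s/\sqrt G
\end{equation}
covers $\tau^*_\GTE$ with probability tending to $0.95$.
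\end{corollary}

The interval is of the type proposed by \citet{im}, and does not require an estimate of $\nu^*_\pi$. Theorem \ref{thm:main} has no entropy condition, because no allocation is evaluated at cutoffs computed from the same buyer. The next result shows that it covers the fixed-$J$ setting and large school markets.

\begin{proposition}\label{prop:verify}
The following statements hold after enlarging $C_0$.
\begin{enumerate}
\item[(i)] For fixed $J$, the assumptions of \citet[Theorem 3]{munro} imply Assumptions \ref{as:id}, \ref{as:reg}, \ref{as:pilot} and \ref{as:nuis} with $\beta=2$, where $-M$ is the inverse of a finite-difference estimate of $A$.
\item[(ii)] Assumption \ref{as:da} implies Assumption \ref{as:reg}. Suppose also that Assumption \ref{as:id} holds, that $J\log n=o(n)$, and that $\hat e\ge1/C_0$ and $\rho_\omega=o_p(1)$. Then Assumption \ref{as:pilot} holds with $M=\alpha I$ for a small constant $\alpha$. The pilot is obtained by running deferred acceptance, with weights $\gamma_i$, on a part of the training data that is not used for $\hat e$.
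\end{enumerate}
\end{proposition}

\subsection{Limits on the Number of Items}

Let $\mathcal M_J$ be the class of markets with $J$ items and $e\equiv1/2$ that satisfy Assumptions \ref{as:id} and \ref{as:reg} for $\pi_0$ and $\pi_1$, and that come with known $\tilde P$ and $M$ meeting the bounds in Assumption \ref{as:pilot}. An estimator may use all of the known objects. We take $C_0$ large enough, depending on $\beta$, and $c_0\le\bar c$.

\begin{theorem}\label{thm:lower}
There are constants $c,C>0$ such that the following hold for $1\le J\le n$.
\begin{enumerate}
\item[(i)] The minimax risk satisfies
\[
c\big(n^{-1/2}+(J/n)^{\beta/2}\big)\le\inf_{\hat\tau}\sup_{\mathcal M_J}\big(\E[(\hat\tau-\tau^*_\GTE)^2]\big)^{1/2}\le C\big(n^{-1/2}+(J/n)^{\beta/2}\big).
\]
\item[(ii)] If $J\ge46$, then for every estimator there is a market in $\mathcal M_J$ with $\sigma_n^2=4$ in which
\[
\Pr\Big(\Big|\hat\tau-\frac1n\sum_i\psi_i\Big|\ge c(J/n)^{\beta/2}\Big)\ge\frac14 .
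\]
\item[(iii)] Restrict $\mathcal M_J$ to school markets in which each student lists one school, $X\in\{0,1\}$ indicates low income, and $y=X\sum_jd_j$. If $J\ge2$ and $J\log J\le cn$, then every estimator has an error of at least $c(J/(n\log J))^{\beta/2}$, with probability at least $1/4$, in one of these markets.
\end{enumerate}
\end{theorem}

By part (ii) and Theorem \ref{thm:main}, an estimator with the expansion $\hat\tau=n^{-1}\sum_i\psi_i+o_p(n^{-1/2})$ along all sequences of markets in $\mathcal M_J$ exists if and only if $J=o(n^{1-1/\beta})$. By part (iii), restricting attention to admission outcomes can raise this threshold by at most a factor $\log n$.

\section{Finite-Market Guarantees}

For $w\in\{0,1\}$, let $P(w)$ be the cutoffs of student-proposing deferred acceptance when the $n$ observed students all report $B_i(w)$ and school $j$ has $ns^*_j$ seats, an integer. The finite-market GTE is
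\[
\bar\tau_\GTE=\frac1n\sum_{i=1}^n\big(y(B_i(1),X_i,P(1))-y(B_i(0),X_i,P(0))\big).
\]
Let $\Xi_i=q_{\pi_1}(B_i(1),X_i,p^*_{\pi_1})-q_{\pi_0}(B_i(0),X_i,p^*_{\pi_0})$. For fixed $J$, \citet[Theorem 7]{munro} approximates $\bar\tau_\GTE$ by the average of the $\Xi_i$. We extend this result by writing the progress of the algorithm as a martingale plus a drift.

\begin{theorem}\label{thm:finite}
Suppose that Assumption \ref{as:da} holds for $\pi_0$ and $\pi_1$, that the score densities are at least $1/C_0$, and that $J\log n=o(n)$. Then
\begin{equation}\label{eq:finite}
\bar\tau_\GTE=\frac1n\sum_{i=1}^n\Xi_i+O_p(J\log n/n)+o_p(n^{-1/2}).
\end{equation}
If the conditions of Corollary \ref{cor:clt} also hold and $J=o(\sqrt n/\log n)$, then \eqref{eq:ci} has asymptotic coverage of at least $0.95$ for $\bar\tau_\GTE$. Conversely, there are such markets, with linear score densities, in which $\bar\tau_\GTE-n^{-1}\sum_i\Xi_i$ is not $o_p(n^{-1/2})$ unless $J=o(\sqrt n)$.
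\end{theorem}

The example also shows why more smoothness does not help an estimator that simply runs the mechanism on a sample. Its bias is of order $J/n$ even when all reports are observed.

\section{Discussion}

For the continuum-market GTE, the cost of a large number of items is exactly $(J/n)^{\beta/2}$. Two derivatives permit efficient estimation only for $J=o(\sqrt n)$. Since $1-1/3>0.62$, three derivatives cover markets with the proportions of the Chilean one, although this compares only orders of magnitude.

Several questions remain. We have not determined the best rate for the finite-market GTE when $J$ exceeds $\sqrt n/\log n$, where it can be a different target from the continuum-market GTE. Assumption \ref{as:da} excludes a single lottery shared by all schools, since the scores then have no joint density. Our results also concern a fixed policy, and regret bounds with many items would require uniformity over a policy class.

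\begin{thebibliography}{99}\small
\bibitem[Arellano et al.(2026)]{ahw} Arellano, M., A. Higgins and M. Weidner (2026). Quantile methods in large panels with fixed effects. arXiv:2610.38665.
\bibitem[Arkhangelsky and Rutgers(2025)]{ar} Arkhangelsky, D. and W. Rutgers (2025). Evaluating local policies in centralized markets. arXiv:2510.20032.
\bibitem[Arnosti(2022)]{arnosti} Arnosti, N. (2022). A continuum model of stable matching with finite capacities. arXiv:2205.12881.
\bibitem[Azevedo and Leshno(2016)]{azevedo} Azevedo, E. and J. Leshno (2016). A supply and demand framework for two-sided matching markets. \emph{Journal of Political Economy} 124.
\bibitem[Cai and Low(2011)]{cl} Cai, T. and M. Low (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Annals of Statistics} 39.
\bibitem[Chang and Kuchibhotla(2026)]{ck} Chang, W. and A. Kuchibhotla (2026). Sharp debiasing for smooth functional estimation in Banach spaces. arXiv:2604.01470.
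\bibitem[Chernozhukov et al.(2018)]{dml} Chernozhukov, V., D. Chetverikov, M. Demirer, E. Duflo, C. Hansen, W. Newey and J. Robins (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econometrics Journal} 21.
\bibitem[Chiang and Wu(2026)]{cw} Chiang, H. and W. B. Wu (2026). Bias correction and inference for panel quantile regression. arXiv:2610.36443.
\bibitem[Dhaene and Jochmans(2015)]{dj} Dhaene, G. and K. Jochmans (2015). Split-panel jackknife estimation of fixed-effect models. \emph{Review of Economic Studies} 82.
\bibitem[Dieuleveut et al.(2020)]{ddb} Dieuleveut, A., A. Durmus and F. Bach (2020). Bridging the gap between constant step size stochastic gradient descent and Markov chains. \emph{Annals of Statistics} 48.
\bibitem[Galvao et al.(2020)]{ggv} Galvao, A., J. Gu and S. Volgushev (2020). On the unbiased asymptotic normality of quantile regression with fixed effects. \emph{Journal of Econometrics} 218.
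\bibitem[Ibragimov and M\"uller(2010)]{im} Ibragimov, R. and U. M\"uller (2010). $t$-statistic based correlation and heterogeneity robust inference. \emph{Journal of Business and Economic Statistics} 28.
\bibitem[Jiao and Han(2020)]{jh} Jiao, J. and Y. Han (2020). Bias correction with jackknife, bootstrap, and Taylor series. \emph{IEEE Transactions on Information Theory} 66.
\bibitem[Kallus et al.(2024)]{kallus} Kallus, N., X. Mao and M. Uehara (2024). Localized debiased machine learning: efficient inference on quantile treatment effects and beyond. \emph{Journal of Machine Learning Research} 25.
\bibitem[Koltchinskii(2022)]{kolt} Koltchinskii, V. (2022). Estimation of smooth functionals of covariance operators: jackknife bias reduction and bounds in terms of effective rank. arXiv:2205.10280.
\bibitem[Koltchinskii and Li(2023)]{kl} Koltchinskii, V. and M. Li (2023). Functional estimation in high-dimensional and infinite-dimensional models. arXiv:2310.16129.
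\bibitem[Koltchinskii and Zhilova(2021)]{kz} Koltchinskii, V. and M. Zhilova (2021). Efficient estimation of smooth functionals in Gaussian shift models. \emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques} 57.
\bibitem[Last and Penrose(2017)]{lp} Last, G. and M. Penrose (2017). \emph{Lectures on the Poisson Process}. Cambridge University Press.
\bibitem[Lepski et al.(1999)]{lns} Lepski, O., A. Nemirovski and V. Spokoiny (1999). On estimation of the $L_r$ norm of a regression function. \emph{Probability Theory and Related Fields} 113.
\bibitem[Lin et al.(2024)]{lin} Lin, L., F. Su, W. Mou, P. Ding and M. Wainwright (2024). When is it worthwhile to jackknife? Breaking the quadratic barrier for $Z$-estimators. arXiv:2411.02909.
\bibitem[Massart(2007)]{massart} Massart, P. (2007). \emph{Concentration Inequalities and Model Selection}. Springer.
\bibitem[Munro(2026)]{munro} Munro, E. (2026). Causal inference under interference through designed markets. arXiv:2504.07217, version of December 2026; first posted April 2025.
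\bibitem[Munro et al.(2025)]{mkw} Munro, E., X. Kuang and S. Wager (2025). Treatment effects in market equilibrium. \emph{American Economic Review} 115.
\bibitem[Nemirovski(2000)]{nem} Nemirovski, A. (2000). Topics in non-parametric statistics. In \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1998)}. Springer.
\bibitem[Schwartz and Song(2021)]{ss} Schwartz, J. and K. Song (2021). The law of large numbers for large stable matchings. arXiv:2101.00399.
\end{thebibliography}

\appendix

\section{Proofs of Main Results}

\subsection{Notation}

In this subsection and the next, we fix a policy and a fold. We condition on training data that meet the bounds in Assumptions \ref{as:pilot} and \ref{as:nuis}(i). Let $\mathbb P$ be the average over the fold and $\rho=\rho_\omega+\rho_b$. Constants $C$ may change from line to line, and $O_2(a)$ is a random variable with $L_2$ norm at most $Ca$. Define
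\[
Y(u)=\E\Gamma^y_i(p^*+u),\quad \lambda(u)=J\E\Gamma^+_i(p^*+u),\quad\lambda^-=J\E\Gamma^-_i,\quad Z=\lambda-\lambda^--Js^*.
\]
By Assumption \ref{as:id}, $\E[\gamma_ir(B_i,X_i,p)]=\sum_w\E[\pi(w|X)\{e(w|X)/\hat e(w|X)\}\mu^r_w(X,p)]$. Averaging \eqref{eq:smooth} over $X$ shows that $Y$ is $\beta$-smooth with influences $C/J$, and that $\lambda_j$ is $\beta$-smooth with influences $(\bar a_{jl})_l$, where $\|\bar a\|\le C$. It also gives $\lambda_j,\lambda^-_j\le C$ and
\begin{equation}\label{eq:tilt}
Z(0)=b,\qquad\|\nabla Z(0)-A\|+J\|\nabla Y(0)-\nabla y_\pi(p^*)\|_\infty\le C\rho.
\end{equation}
We write $\bar Y,\bar\lambda,\bar Z$ for the Taylor polynomials.

Let $v=\sum_k|Q|^k\one$ and $v'=\sum_k(|Q|^\top)^k\one$. Their entries lie in $[1,C_0]$. With $\theta_0=1-1/C_0$,
\begin{equation}\label{eq:perron}
|Q|v=v-\one\le\theta_0v,\qquad|Q|^\top v'\le\theta_0v'.
\end{equation}
Set $\theta=(1+\theta_0)/2$ and $\ell_k=\nabla y_\pi(p^*)Q^{k-1}M$. The matrix $I-Q=-MA$ is invertible, so
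\begin{equation}\label{eq:ell}
\|\ell_k\|_\infty\le C\theta^k/J,\qquad\sum_{k\ge1}J\ell_k=-\nu^*,\qquad\|\nu^*\|_\infty\le C.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:clt}}

Both results follow from a finite-sample bound.

\begin{lemma}\label{lem:main}
There are positive constants $\bar c,\rho_0,m_0$ such that, if $c_0\le\bar c$, $\rho\le\rho_0$ and $m\ge m_0$, then
\[
\hat V_g=\mathbb P\Gamma^q_i(p^*)+O_2\Big(m^{-\beta/2}+\rho\rho_b+\rho_b^\beta+n^{-1/2}\big(m^{-1/4}+\rho^{1/2}+R_n^{-1/2}\big)\Big).
\]
\end{lemma}

\begin{proof}
In each repetition, append an infinite sequence of fresh i.i.d.\ buyers to the ordered fold, so that the batches can always be filled. Since $\sum_kN_k<0.83\,n_0$, this changes $H_t$ only on an event of probability at most $e^{-cn}$. The modified $H_t$ has a bounded fourth moment, so the change is $O_2(e^{-cn/4})$ and can be ignored. The batches are now independent Poisson samples.

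Fix $t$. Let $u_k=P_k-p^*$ and $\epsilon_k=\Lambda J/N_k$, so that $\epsilon_k\le C(k+1)^2/m$. We take $m_0$ large enough that $\epsilon_K\le1$. Before clipping, the update is
\[
\tilde u_{k-1}=u_k+MZ(u_k)+M\xi_k .
\]
Let $\mathcal F_k$ be the information available before batch $k$ is used. By Poisson thinning, given $\mathcal F_k$, the numbers of positive and negative votes for item $j$ are Poisson with means $\lambda_j(u_k)/\epsilon_k$ and $\lambda^-_j/\epsilon_k$, and all $2J$ counts are independent. The variable $\xi_{kj}$ is $\epsilon_k$ times their centered difference. Its conditional cumulant of order $a\ge2$ is
\begin{equation}\label{eq:cum}
\epsilon_k^{a-1}\big(\lambda_j(u_k)+(-1)^a\lambda_j^-\big).
\end{equation}
In particular, $\|\xi_{kj}\|_{L_s}\le C_s\sqrt{\epsilon_k}$ for every $s<\infty$.

\medskip\noindent\emph{Step 1: Moments of the cutoffs.} Clipping ensures that $\|u_k\|_\infty\le3c_0$, and we take $3\bar c\le1/C_0$. The clipping interval contains $[p^*_j-c_0,p^*_j+c_0]$, so
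\begin{equation}\label{eq:clip}
|u_{kj}|\le|\tilde u_{kj}|,\qquad|u_{kj}-\tilde u_{kj}|\le c_0^{1-\beta}|\tilde u_{kj}|^\beta .
\end{equation}
For $\|u\|_\infty\le3c_0$, \eqref{eq:smooth} gives
\[
|Z_j(u)-b_j-(Au)_j|\le\sum_l\Big(|\nabla Z(0)-A|_{jl}+2(3c_0)^{\min(\beta-1,1)}\bar a_{jl}\Big)|u_l|.
\]
The row sums of the coefficients on the right are small when $\bar c$ and $\rho_0$ are small. Minkowski's inequality and \eqref{eq:perron} then give, for every $s\ge1$,
\[
\max_j\frac{\|\tilde u_{k-1,j}\|_{L_s}}{v_j}\le\theta\max_j\frac{\|u_{kj}\|_{L_s}}{v_j}+C\rho_b+C_s\sqrt{\epsilon_k}.
\]
We iterate this bound, using $\sqrt{\epsilon_i/\epsilon_k}\le i-k+1$ for $i\ge k$. The result is
\begin{equation}\label{eq:mom}
\max_j\big(\|u_{kj}\|_{L_s}+\|\tilde u_{k-1,j}\|_{L_s}\big)\le C_s\varsigma_k,\qquad\varsigma_k=\theta^{K-k}+\rho_b+\sqrt{\epsilon_k}\le3,
\end{equation}
where the bound on $u_{kj}$ also holds for $k=0$.

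\medskip\noindent\emph{Step 2: A contraction on polynomials.} Let $\mathcal P$ be the space of polynomials $f(u,\epsilon)$, with $\epsilon$ scalar, spanned by the monomials $u^\kappa\epsilon^l$ with $|\kappa|+2l<\beta$. Introduce variables $\zeta\in\mathbb R^J$ and define
\[
\mathcal D_j=\sum_iM_{ij}\partial_{u_i},\qquad\mathcal N=\sum_{a\ge2}\frac{\epsilon^{a-1}}{a!}\sum_j\big(\zeta_j+(-1)^a\lambda^-_j\big)\mathcal D_j^a,\qquad F_f(u,\zeta,\epsilon)=e^{\mathcal N}f .
\]
Only finitely many terms act on $f\in\mathcal P$. By \eqref{eq:cum} and the relation between moments and cumulants,
\begin{equation}\label{eq:trans}
\E[f(\tilde u_{k-1},\epsilon_k)\mid\mathcal F_k]=F_f\big(u_k+MZ(u_k),\lambda(u_k),\epsilon_k\big).
\end{equation}
Let $\Phi(u)=u+M\bar Z(u)$ and $\mathcal Uf=F_f(\Phi(u),\bar\lambda(u),\epsilon)$. Let $\mathcal Tf$ be $\mathcal Uf$ with the monomials outside $\mathcal P$ deleted.

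For a small $\delta>0$, give $u_j$ the weight $\delta v_j\le1$, give $\epsilon$ the weight $\delta^3$, and give each $\zeta_j$ a constant weight $C_1\ge\max_j\max([\bar\lambda_j],\lambda_j^-)$. Let $[f]_\delta$ be the sum, over monomials, of the absolute coefficient times the product of the weights. This norm is submultiplicative. It does not increase when variables are replaced by polynomials whose norms are at most their weights. For $f(u,\epsilon)$, let
\[
\langle f\rangle=J\max_j\,[\partial_jf]_\delta/v'_j .
\]
We claim that $\langle\mathcal Uf\rangle\le\theta\langle f\rangle$ on $\mathcal P$ for suitable $\delta$ and $\rho_0$. In the proof of the claim, constants do not depend on $\delta$.

If $f$ has degree less than $\beta$ in $u$, then $\sum_i[\partial_if]_\delta\le\beta\delta^{-1}[f]_\delta$. Hence $\sum_j[\mathcal D_j^af]_\delta\le(C/\delta)^a[f]_\delta$. Since $3(a-1)-a\ge1$ for $a\ge2$, the operator $\mathcal N$ has norm at most $C\delta$ on such polynomials, and $e^{\mathcal N}$ has norm at most $1+C\delta$. Next,
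\[
\partial_{u_i}F_f=e^{\mathcal N}\partial_if,\qquad\partial_{\zeta_l}F_f=e^{\mathcal N}\sum_{a\ge2}\frac{\epsilon^{a-1}}{a!}\mathcal D_l^af,\qquad[\mathcal D_lf]_\delta\le C\langle f\rangle/J .
\]
It follows that
\begin{equation}\label{eq:dF}
[\partial_{u_i}F_f]_\delta\le(1+C\delta)v'_i\langle f\rangle/J,\qquad[\partial_{\zeta_l}F_f]_\delta\le C\delta^2\langle f\rangle/J .
\end{equation}
The polynomial $\Phi$ has constant term $Mb$ and linear part $Q+M(\nabla Z(0)-A)$. By \eqref{eq:tilt}, \eqref{eq:perron} and $\|\bar a\|\le C$,
\begin{gather*}
[\Phi_i]_\delta\le\delta v_i-\delta+C(\rho+\delta^2),\\
\sum_iv'_i[\partial_j\Phi_i]_\delta\le(\theta_0+C\rho+C\delta)v'_j,\qquad\sum_l[\partial_j\bar\lambda_l]_\delta\le C .
\end{gather*}
For $\delta$ small and then $\rho_0$ small, $[\Phi_i]_\delta\le\delta v_i$. Substituting $(\Phi,\bar\lambda)$ therefore does not increase norms, and $[\mathcal Uf]_\delta\le(1+C\delta)[f]_\delta$. The chain rule and \eqref{eq:dF} give
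\[
\langle\mathcal Uf\rangle\le\big\{(1+C\delta)(\theta_0+C\rho+C\delta)+C\delta^2\big\}\langle f\rangle\le\theta\langle f\rangle,
\]
which proves the claim. We now fix $\delta$. All polynomials below have bounded degree, so $[\cdot]_\delta$ and $[\cdot]$ are equivalent, with constants that do not depend on $J$.

Define $f_0=\bar Y$ and, for $k\ge1$,
\[
g_k(u,\epsilon)=f_{k-1}\big(u,k^2\epsilon/(k+1)^2\big),\qquad f_k=\mathcal Tg_k .
\]
These polynomials do not depend on $t$, and $f_{k-1}(u,\epsilon_{k-1})=g_k(u,\epsilon_k)$. Neither shrinking $\epsilon$ nor deleting monomials increases $\langle\cdot\rangle$. Therefore
\begin{equation}\label{eq:decay}
[\partial_jf_k]+[\partial_jg_k]\le C\theta^k/J\quad\text{for all }j .
\end{equation}

\medskip\noindent\emph{Step 3: Telescoping.} Let $\Delta_k=g_k(\tilde u_{k-1},\epsilon_k)-\E[g_k(\tilde u_{k-1},\epsilon_k)\mid\mathcal F_k]$. We show that
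\begin{equation}\label{eq:step}
f_{k-1}(u_{k-1},\epsilon_{k-1})=f_k(u_k,\epsilon_k)+\Delta_k+O_2(\theta^k\varsigma_k^\beta).
\end{equation}
There are three errors. The first comes from replacing $u_{k-1}$ by $\tilde u_{k-1}$ in $g_k$. It is $O_2(\theta^k\varsigma_k^\beta)$ by the mean value theorem, \eqref{eq:clip}, \eqref{eq:mom}, \eqref{eq:decay} and H\"older's inequality.

The second comes from replacing $\lambda$ and $Z$ by $\bar\lambda$ and $\bar Z$ in \eqref{eq:trans}. All arguments there are bounded, so by \eqref{eq:dF} this error is at most
\[
\frac{C\theta^k}J\sum_j|\lambda_j(u_k)-\bar\lambda_j(u_k)|\le\frac{C\theta^k}J\sum_l|u_{kl}|^\beta=O_2(\theta^k\varsigma_k^\beta).
\]

The third is $(\mathcal U-\mathcal T)g_k$, evaluated at $(u_k,\epsilon_k)$. Both operators fix the elements of $\mathcal P$ that do not depend on $u$. We may thus replace $g_k$ by $g_k-g_k(0,\cdot)$, which has norm at most $C\theta^k$ by \eqref{eq:decay}. The deleted coefficients then have absolute sum at most $C\theta^k$. Each deleted monomial has $|\kappa|+2l\ge\beta$, so it is $O_2(\varsigma_k^\beta)$ by H\"older's inequality. This proves \eqref{eq:step}.

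At the two ends, $Y(u_0)=f_0(u_0)+O_2(\varsigma_0^\beta)$ and $f_K(u_K,\epsilon_K)=f_K(0,\epsilon_K)+O(\theta^K)$. By the choice of $K$, $K\theta^{K/2}$ is smaller than a constant times any fixed power of $1/m$. Summing \eqref{eq:step} gives
\begin{equation}\label{eq:tele}
Y(u_0)=f_K(0,\epsilon_K)+\sum_{k=1}^K\Delta_k+O_2\big(m^{-\beta/2}+\rho_b^\beta\big).
\end{equation}

\medskip\noindent\emph{Step 4: The constant and linear terms.} At $\epsilon=0$ we have $\mathcal Uf=f\circ\Phi$, and $\mathcal T$ keeps constant and linear terms. Hence
\[
f_k(0,0)=f_{k-1}(Mb,0),\qquad\nabla f_k(0,0)=\nabla f_{k-1}(Mb,0)\,\{Q+M(\nabla Z(0)-A)\}.
\]
By \eqref{eq:tilt} and \eqref{eq:decay}, $\nabla f_k(0,0)=\nabla f_{k-1}(0,0)Q+O(\theta^k\rho/J)$ in each coordinate. Using \eqref{eq:perron},
\begin{equation}\label{eq:grad}
\|\nabla f_{k-1}(0,0)M-\ell_k\|_\infty\le Ck\theta^k\rho/J .
\end{equation}
It follows that $f_k(0,0)-f_{k-1}(0,0)=\ell_kb+O(k\theta^k\rho\rho_b)$. Summing and using \eqref{eq:ell},
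\begin{equation}\label{eq:const}
f_K(0,0)=Y(0)-\nu^*b/J+O(\rho\rho_b+\theta^K)=\E\Gamma^q_i(p^*)+O(\rho\rho_b+\theta^K).
\end{equation}

To linearize $\Delta_k$, we use the Poincar\'e inequality: if $\Pi$ has independent Poisson coordinates with means $\kappa_j$, then $\operatorname{Var}h(\Pi)\le\sum_j\kappa_j\E[(h(\Pi+\mathbf e_j)-h(\Pi))^2]$ \citep[Theorem 18.7]{lp}. We apply it, given $\mathcal F_k$, to $g_k(\tilde u_{k-1},\epsilon_k)-\ell_k\xi_k$. There are $2J$ counts, each with mean at most $C/\epsilon_k$. One more vote moves one coordinate of $\xi_k$ by $\epsilon_k$. At each point of this move, the partial derivative is $O_2(\theta^k(\varsigma_k+k\rho)/J)$, by \eqref{eq:mom}, \eqref{eq:decay} and \eqref{eq:grad}. Since $\epsilon_k/J\le C(k+1)^2/n$,
\begin{equation}\label{eq:lin}
\Delta_k=\ell_k\xi_k+O_2\big(n^{-1/2}(k+1)\theta^k(\varsigma_k+k\rho)\big).
\end{equation}

\medskip\noindent\emph{Step 5: Averaging and extrapolation.} For a function $\phi$ of one buyer, let $\mathbb G_k\phi=N_k^{-1}\sum_{i\in\mathcal B_k}\phi_i-\E\phi$, which has conditional variance $\E[\phi^2]/N_k$. Then $H_t=Y(u_0)+\mathbb G_0\Gamma^y(P_0)$ and
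\[
\ell_k\xi_k=J\ell_k\mathbb G_k\Gamma^d(P_k)+E_k,\qquad E_k=\frac{J\ell_k}{N_k}\sum_{i\in\mathcal B_k}\big(D_i(P_k)-\Gamma^d_i(P_k)\big).
\]
By Assumption \ref{as:reg}(iii), \eqref{eq:ell} and \eqref{eq:mom}, replacing $P_k$ by $p^*$ inside $\mathbb G_k$ costs $O_2(n^{-1/2}(k+1)\theta^k\varsigma_k^{1/2})$, for each $k\ge0$. Together with \eqref{eq:tele} and \eqref{eq:lin}, this gives
\begin{gather*}
H_t=f_K(0,\epsilon_K)+L_t+O_2\big(m^{-\beta/2}+\rho_b^\beta+n^{-1/2}(m^{-1/4}+\rho^{1/2})\big),\\
L_t=\mathbb G_0\Gamma^y(p^*)+\sum_{k=1}^K\big(J\ell_k\mathbb G_k\Gamma^d(p^*)+E_k\big)=O_2(n^{-1/2}).
\end{gather*}
Given the fold, each $E_k$ has mean zero. Because the order is random, $\mathbb G_k\phi$ has conditional mean $(1-\varpi_k)(\mathbb P-\E)\phi$ for fixed $\phi$. Here $\varpi_kN_k$ is the expected number of appended buyers in batch $k$, so $\varpi_k\le Ce^{-cn}$. By \eqref{eq:ell}, the conditional mean of $L_t$ is $(\mathbb P-\E)\Gamma^q_i(p^*)+O_2(\theta^K+e^{-cn})$. The repetitions are independent given the fold, so the average of their $L_t$ differs from this conditional mean by $O_2((nR_n)^{-1/2})$.

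Finally, $\epsilon_K$ is proportional to $t$, so $f_K(0,\epsilon_K)$ is a polynomial in $t$ of degree less than $\beta/2\le T$. The weights in step (iii) of the estimator sum to one and map any such polynomial to its value at zero, which is $f_K(0,0)$. The lemma now follows from \eqref{eq:const}.
\end{proof}

To prove Theorem \ref{thm:main}, note that $q_\pi$ is bounded, by \eqref{eq:ell}. Given the training data, the difference $\Gamma^q_{\pi i}(p^*;\hat\eta)-\Gamma^q_{\pi i}(p^*;\eta^*)$ has second moment at most $C(\rho_e^2+\rho_q^2)$. Its mean is a weighted integral of the product of the errors in $\hat e$ and $\hat\mu^y_w-\nu^*\hat\mu^d_w$, so it is at most $C\rho_e\rho_q$ in absolute value. Lemma \ref{lem:main} and Assumption \ref{as:nuis} thus give the expansion of Theorem \ref{thm:main} on each fold, and we average over folds.

If $J=o(n^{1-1/\beta})$, each $\hat\tau_g$ equals the average of $\psi_i$ over fold $g$, up to $o_p(n^{-1/2})$. The $\psi_i$ are bounded and i.i.d.\ with mean $\tau^*_\GTE$. By Lindeberg's theorem, the variables $\sqrt{n_0}(\hat\tau_g-\tau^*_\GTE)/\sigma_n$ converge jointly to independent standard normals. Both claims of Corollary \ref{cor:clt} follow. \qed

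\subsection{Proof of Theorem \ref{thm:lower}}

For the upper bound in (i), use $\hat e=e$ and $\hat\mu=0$, so that $\rho=0$, and apply Lemma \ref{lem:main}. If $m<m_0$, use the estimator zero.

For the lower bounds, each buyer applies to one item $I$ with an independent score $S\sim U[0,1]$. Let $d_j=\one(I=j,S>p_j)$ and $s^*_j=1/(2J)$. Group the items into $N=\lfloor J/2\rfloor$ pairs. Under treatment, $\Pr(I=j)=(1+\vartheta_j)/J$, where $\vartheta_{2i}=-\vartheta_{2i-1}$ and an unpaired item has $\vartheta_j=0$. The control distribution has the same form, with a fixed parameter. The cutoffs are $p^*_j=1-1/(2(1+\vartheta_j))$, and $A=-\operatorname{diag}(1+\vartheta_j)$. If $\|\vartheta\|_\infty\le\delta_0=\min(c_0,1/4)$, Assumption \ref{as:pilot} holds with $\tilde P=\one/2$ and the identity as step matrix.

\medskip\noindent\emph{Parts (i) and (ii).} Add to the report an independent sign $\varkappa\in\{\pm1\}$. With $y=\varkappa$, comparing the means $0$ and $c/\sqrt n$ for $\varkappa$ under treatment gives the usual lower bound $c/\sqrt n$. This settles (i) for $J<46$.

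Now let $N\ge23$, and let $\varkappa$ have mean zero. By the Varshamov--Gilbert bound \citep[Lemma 4.7]{massart}, there is a set $\mathcal C\subset\{\pm1\}^N$ with at least $e^{N/8}$ elements, any two of which differ in at least $N/4$ coordinates. Let $\delta=\min(\delta_0,\sqrt{N/(16n)})$, so that $\delta\ge c\sqrt{J/n}$. For $\chi\in\mathcal C$, set $\vartheta_{2i-1}=\delta\chi_i$, and let $p^\chi$ be the resulting cutoffs. The control distribution uses one fixed element of $\mathcal C$.

Let $L_\chi$ be the likelihood ratio of the sample, relative to the law with $\vartheta=0$ under treatment. Under that law, $\E L_\chi^2\le(1+\delta^2)^n\le e^{N/16}$. For independent random signs $\varepsilon_\chi$, the second moment of $|\mathcal C|^{-1}\sum_\chi\varepsilon_\chi L_\chi$ is at most $e^{-N/16}$. We fix signs for which this bound holds. For any $\pm1$-valued statistic $\hat\varepsilon$, the average over $\chi$ of $\varepsilon_\chi\E_\chi[\hat\varepsilon]$ is then at most $e^{-N/32}\le1/2$. So $\hat\varepsilon\ne\varepsilon_\chi$ with probability at least $1/4$ for some $\chi$.

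Choose smooth functions $\phi_1,\phi_2$ with values in $[0,1]$. Let $\phi_1(x)=0$ for $|x|\le1/8$ and $\phi_1(x)=1$ for $|x|\ge1/4$. Let $\phi_2(x)=1$ for $x\le1/32$ and $\phi_2(x)=0$ for $x\ge1/16$. Define
\[
\kappa_\chi(p)=\frac1N\sum_{i=1}^N\phi_1\Big(\frac{p_{2i-1}-p^\chi_{2i-1}}\delta\Big),\qquad y=\varkappa+\Psi(p),\qquad\Psi(p)=\delta^\beta\sum_\chi\varepsilon_\chi\phi_2(\kappa_\chi(p)).
\]
The two possible values of $p^\chi_{2i-1}$ are at least $\delta$ apart, so $\kappa_\chi+\kappa_{\chi'}\ge1/4$ for $\chi\ne\chi'$. The summands of $\Psi$ therefore have disjoint supports. Also, $\Psi(p^\chi+u)=\varepsilon_\chi\delta^\beta$ unless more than $N/32$ coordinates of $u$ exceed $\delta/8$ in absolute value. Hence
\[
|\Psi(p^\chi+u)-\varepsilon_\chi\delta^\beta|\le\frac{64\cdot8^\beta}N\sum_l|u_l|^\beta .
\]
This bound and the linearity of demand verify Assumption \ref{as:reg}.

In these markets, $\tau^*_\GTE$ is a constant plus $\varepsilon_\chi\delta^\beta$. Every statistic thus has an error of at least $\delta^\beta$ with probability at least $1/4$ for some $\chi$, which proves (i). Since $\Psi$ is flat near $p^\chi$, we have $\nu^*=0$ and $\psi_i=\tau^*_\GTE+2(2W_i-1)\varkappa_i$. Applying the same conclusion to the statistic $\hat\tau-2n^{-1}\sum_i(2W_i-1)\varkappa_i$ proves (ii).

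\medskip\noindent\emph{Part (iii).} Let $L=\lceil\log_2J\rceil$ and $h=(48mL)^{-1/2}$. Then $Lh\le\delta_0$ if $J\log J\le cn$. Let $\phi_3$ be smooth, supported in $[1/8,7/8]$ and equal to one on $[1/4,3/4]$. Let $\phi_4$ be smooth, even and periodic, with $\phi_4(k)=(-1)^k$ at the integers. Define
\[
\Psi(p)=c_1h^\beta\phi_3(p)\,\phi_4\Big(\frac1h\Big\{\frac1{2(1-p)}-1\Big\}\Big).
\]
Its derivative of order $k$ is $O(h^{\beta-k})$, so it has a bounded H\"older norm of order $\beta$. Choose $c_1$ so that $|\Psi'|\le1/2$. Let $X$ be Bernoulli$(1/2)$, and let $S$ have density $1-(2X-1)\Psi'$ given $X$, with $(X,S)$ independent of $I$. Then $S$ is still uniform, and
\[
\mu^{d_j}_1(x,p)=\frac{1+\vartheta_j}J\big(1-p_j+(2x-1)\Psi(p_j)\big).
\]
So Assumption \ref{as:reg} holds, and $V^*(\pi_1)=1/4+(2J)^{-1}\sum_j(1+\vartheta_j)\Psi(p^*_j)$.

Let $\vartheta_{2i-1}=hk_i$, where the $k_i$ are i.i.d.\ Binomial$(L,1/2)$, conditioned to be even under one prior and odd under the other. Under the two priors, $\tau^*_\GTE$ equals a constant plus or minus $c_1h^\beta N/J$. Let $\Delta_l$ be the difference between the $l$th moments of $hk_i$ under the two priors. Then $\Delta_l=0$ for $l<L$, and $|\Delta_l|\le2(Lh)^l$.

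Condition on all of the data except the choice that each treated buyer makes within her pair. The law of the conditioning variables does not depend on $\vartheta$, and the pairs are then independent. If pair $i$ has $n_i$ treated applicants, Parseval's identity shows that its two likelihood ratios, relative to uniform choices, are at squared $L_2$ distance $\sum_l\binom{n_i}l\Delta_l^2$. Since $\E\binom{n_i}l\le m^l/l!\le(3m/l)^l$, the expectation of this sum is at most
\[
4\sum_{l\ge L}(3mLh^2)^l\le5\cdot16^{-L}.
\]
The total variation distance between the two mixtures is thus at most $N\sqrt5\,4^{-L}/2\le1/2$. Any test between them errs with probability at least $1/4$ under one of them. This proves (iii), because $h^\beta\ge c(m\log J)^{-\beta/2}$. \qed

\subsection{Proof of Theorem \ref{thm:finite}}

Fix $w$ and drop it from the notation. Let $O_i=(X_i,\mathcal L_i,S_i)$, and let $\mathbb P_n$ be the average over all $n$ students. By Lemma \ref{lem:pilot} below, with unit weights, $\|P-p^*\|_\infty<\delta=C\sqrt{\log n/m}$ with probability tending to one. On this event all schools are full, so $\mathbb P_ny(P)=\mathbb P_nq(P)$.

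Deferred acceptance can be run in continuous time. Starting from $p=0$, raise at unit speed the cutoff of the first school that has more applicants than seats, until no such school remains. The path never passes a vector $p'$ at which no school is over-demanded: if $p\le p'$ and $p_j=p'_j$, then demand for $j$ is no larger at $p$ than at $p'$. Hence $P$ is the smallest such vector, and the procedure also ends at $P$ from any starting point below $P$.

Start it at $p^-=p^*-\delta\one$, and stop it early if some coordinate reaches $p^*_j+\delta$. Call the path $p(t)$. With probability tending to one, it ends at $P$. At time $t$, reveal all covariates and lists, and the scores with $S_{il}\le p_l(t)$. The path is determined by what has been revealed, so the history restricts any other score only through $S_{il}>p_l(t)$. Therefore $\one(S_{ij}\le p_j(t))$ has compensator $\int h_j(O_i,p(t))\,dp_j(t)$. Here $h_j(O,p)$ is zero unless $j$ belongs to $\mathcal A=\{l\in\mathcal L:S_l>p_l\}$. For $j\in\mathcal A$, it is the hazard rate of $S_j$ at $p_j$, given $X$, $\mathcal L$, the revealed scores and the event that $S_l>p_l$ for $l\in\mathcal A$. By the bounds on the density, $h_j$ is bounded and, for fixed $\mathcal A$, Lipschitz in the listed cutoffs.

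The function $q(O,p)$ is bounded and depends on $p$ only through $\mathcal A$. Let $\phi_j(O,p)$ be $h_j(O,p)$ times the change in $q$ when $j$ is removed from $\mathcal A$. Then
\begin{equation}\label{eq:mart}
\mathbb P_nq(p(t))-\mathbb P_nq(p^-)-\sum_j\int_0^t\mathbb P_n\phi_j(p(s))\,dp_j(s)
\end{equation}
is a martingale. Its jumps are at most $C/n$, and their expected number is at most $Cn\delta$. Its final value is therefore $O_p(\sqrt{\delta/n})$.

The same decomposition along a deterministic path shows that $\E\phi_j(O,p)=\partial_j\E q(O,p)$. This is zero at $p^*$, by the definition of $\nu^*$. Since $|\phi_j|\le C\one(j\in\mathcal L)$, we get $\E|\mathbb P_n\phi_j(p^*)|\le C/\sqrt{nJ}\le C\delta/J$. For $\|p-p^*\|_\infty\le\delta$,
\[
|\phi_j(O,p)-\phi_j(O,p^*)|\le C\one(j\in\mathcal L)\Big\{\delta+\one\Big(\min_{l\in\mathcal L}|S_l-p^*_l|\le\delta\Big)\Big\},
\]
and the right side has mean at most $C\delta/J$. Each cutoff moves by at most $2\delta$, so the sum of the integrals in \eqref{eq:mart} is $O_p(\delta^2)$. Last, $\mathbb P_n(q(p^*)-q(p^-))$ has mean $O(\delta^2)$ and variance $O(\delta/n)$. Altogether, $\mathbb P_nq(P)=\mathbb P_nq(p^*)+O_p(\delta^2+\sqrt{\delta/n})$, which gives \eqref{eq:finite}.

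For coverage, we follow \citet[Proposition 8]{munro}. The conditional mean of $\psi_i$ given $(X_i,B_i(0),B_i(1))$ is $\Xi_i$, so $\bar\sigma_n^2=\operatorname{Var}(\psi_i-\Xi_i)\le\sigma_n^2$. The average of $\psi_i-\Xi_i$ is uncorrelated with differences between fold averages of $\psi_i$. Along any subsequence on which $\bar\sigma_n/\sigma_n\to a\le1$, the statistic $\sqrt G(\hat\tau_\GTE-\bar\tau_\GTE)/\hat s$ thus converges to $a$ times a $t_{G-1}$ variable.

For the converse, let $m$ be an even integer. Each student lists one school, chosen uniformly, and each school has $m/2$ seats. Let $X$ be Bernoulli$(1/2)$ and $y=X\sum_jd_j$. Scores are uniform. Under control they are independent of $X$, and under treatment $\Pr(X=1\mid S)=1/4+S/2$. The continuum values are $1/4$ and $5/16$. Under treatment, a school with $N\ge m/2$ applicants has expected total outcome
\[
\sum_{i=1}^{m/2}\Big(\frac34-\frac i{2(N+1)}\Big)=\frac{3m}8-\frac{m(m+2)}{16(N+1)} .
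\]
For $N\sim\operatorname{Binomial}(n,1/J)$, we have $\E[1/(N+1)]=J\{1-(1-1/J)^{n+1}\}/(n+1)$, and $\Pr(N<m/2)\le e^{-m/8}$. Hence
\[
\E\Big[\bar\tau_\GTE-\frac1n\sum_i\Xi_i\Big]=-\frac{2J-1}{16(n+1)}+O(me^{-m/8}).
\]
Replacing one student changes this difference by at most $C/n$, so its variance is $O(1/n)$ by the Efron--Stein inequality. If it is $o_p(n^{-1/2})$, its mean must then be $o(n^{-1/2})$, which forces $J=o(\sqrt n)$. \qed

\section{Verifying Regularity Conditions}

\begin{lemma}\label{lem:pilot}\textbf{Concentration of Sample Cutoffs.}
Let Assumption \ref{as:da} hold and let $J\log n=o(n)$. Let $\hat z$ be excess demand in an i.i.d.\ sample of size at least $cn$, with bounded nonnegative weights and $\sup_{j,p}J|\E\hat z_j(p)-z_j(p)|\le\rho'$. Let $\eta=C_2(\sqrt{\log n/m}+\rho')$ for a large constant $C_2$. With probability tending to one, every $\hat P$ that clears the sample market within $\eta$ has $\|\hat P-p^*\|_\infty\le4C_0\eta$.
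\end{lemma}

\begin{proof}
Both $z_j$ and $\hat z_j$ are nonincreasing in $p_j$ and nondecreasing in the other cutoffs, and $Jz_j$ is Lipschitz in $p_j$ with some constant $C_1$. We construct two deterministic sequences of cutoffs.

The first starts at $p=\one$. While some $j$ has $p_j>0$ and $Jz_j(p)<-4\eta$, lower $p_j$ by $\min(p_j,\eta/C_1)$. After the move $Jz_j\le-3\eta$, and $z\le0$ is preserved. The second starts at $p=0$. While some $j$ has $Jz_j(p)>4\eta$, raise $p_j$ by $\eta/C_1$. After the move $Jz_j\ge3\eta$, and $z_l\ge0$ is preserved for all $l$ with $p_l>0$. Each sequence stops after at most $J(C_1/\eta+1)$ moves, at a point that clears the continuum market within $4\eta$.

The summands of $J\hat z_j(p)$ are $O(J)$ and have variance $O(J)$. By Bernstein's inequality and a union bound, with probability tending to one, $J\|\hat z-z\|_\infty\le\eta$ at all points of both sequences. Suppose that $\hat P\le p$ and that the first sequence moves from $p$ to $p'$ in coordinate $j$. If $\hat P_j>p'_j$, then $J\hat z_j(\hat P)\le J\hat z_j(p')\le-2\eta$, which is a contradiction. So $\hat P$ lies below every point of the first sequence. In the same way, it lies above every point of the second. Assumption \ref{as:da}(iii), applied to the two endpoints, completes the proof.
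\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:verify}]
(i) For fixed $J$, Assumption 3 of \citet{munro} makes $p^*$ interior and gives conditional means with two bounded derivatives. These are $2$-smooth with constant influences. His Assumption 4(ii) gives Assumption \ref{as:reg}(iii). His Assumption 5 gives a bounded $\hat e$, and hence strict overlap. It also gives $L_2$ errors $\rho_e$ and $\rho_\mu$ for the nuisances and an error $\rho_\theta$ for the pilot, all $o(1)$, with $\rho_e(\rho_\mu+\rho_\theta)=o(n^{-1/2})$. Truncating $\hat\mu^d_w$ to $[0,1]^J$ does not increase its error. Then $\rho_q\le C(\rho_\mu+\rho_\theta)$, $\rho_\omega\le C\rho_e$ and $\rho_b\le C\rho_e(\rho_\mu+\rho_\theta)$, so Assumption \ref{as:nuis} holds. On a separate part of the training data, let $\hat A$ be $J$ times the finite-difference Jacobian of $\gamma_i$-weighted demand at $\tilde P$, with step $n^{-1/4}$. Then $\hat A-A=O_p(\rho_e+\rho_\theta+n^{-1/4})$. Since $A$ is invertible, $M=-\hat A^{-1}$ gives $Q=o_p(1)$.

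(ii) Given $(X,\mathcal L(w))$, the mean of $d_j$ is the integral of the score density over a box. It depends on at most $C_0$ cutoffs and has bounded derivatives up to order $\lceil\beta\rceil$. By Taylor's theorem, Assumption \ref{as:reg}(ii) holds with
\[
a_{jl}(x)=C\sum_w\Pr(j,l\in\mathcal L(w)\mid X=x),\qquad a_{0l}(x)=C\sum_w\Pr(l\in\mathcal L(w)\mid X=x).
\]
An allocation changes only if a listed score lies between $p^*_l$ and $p^*_l+u_l$. This has probability at most $C\|u\|_1/J$, which gives Assumption \ref{as:reg}(iii). Assumption \ref{as:reg}(i) is immediate.

The matrix $A$ has bounded entries, nonnegative off-diagonal entries and nonpositive column sums, since raising a cutoff cannot increase the number of matched students. For small $\alpha$, $Q=I+\alpha A$ is nonnegative with column sums at most one. Since $A$ is invertible, one is not an eigenvalue of $Q$. By the Perron--Frobenius theorem, $Q$ has spectral radius less than one, and $\sum_kQ^k=-(\alpha A)^{-1}$ has bounded norm.

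Weighted deferred acceptance rejects the lowest-scoring applicant of an over-demanded school until none is over-demanded. A school that has rejected someone is then short of capacity by at most one student's weight. The result therefore clears the sample market within $C/m$. Given $\hat e$, Lemma \ref{lem:pilot} applies with $\rho'=C\rho_\omega$, so $\|\tilde P-p^*\|_\infty=o_p(1)$.
\end{proof}

\end{document}
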